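# The Budget Complexity of Learning from Purchased Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much money is needed to learn a classifier when examples must be bought from agents whose private costs may be correlated with their data. We work in the posted-price model of Abernethy, Chen, Ho and Waggoner. For every class of VC dimension $d\ge2$, every cost distribution $F$ on $[0,1]$ and every best-in-class error $\nu\le1/2$, the minimax excess risk with budget $B$ and $T$ agents is
$$\Theta\Big(\Gamma_F(\nu)\sqrt{d/B}+\sqrt{\nu d/T}\Big)$$
up to second-order terms. Here $\Gamma_F(\nu)\le\nu$ is an explicit integral over the most expensive $\nu$ fraction of the population. One mechanism attains this rate without knowing $F$ or $\nu$, and it never exceeds its budget.

For noise-free data with unit costs we prove a trichotomy. The budget needed for error $\epsilon$ is bounded if the Littlestone dimension is finite, is $\Theta(\log(1/\epsilon))$ if only the VC dimension is finite, and is infinite otherwise. We also treat unbounded and adversarial costs.

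## 1 Introduction

The fundamental theorem of statistical learning says how many examples a classification task requires. It applies to every hypothesis class, its upper and lower bounds match, and it needs no knowledge of the distribution. When examples belong to people who must be paid for them, one would like such a theorem for money.

Abernethy, Chen, Ho and Waggoner [1] began this program. Their learner offers each arriving agent a menu of prices, one for each possible data point, and sees only what it buys. For convex Lipschitz losses they obtain excess risk $O(\sqrt{\gamma/B})$. The parameter $\gamma$ depends on the trajectory of the learning algorithm, and the mechanism needs a bound on it in advance. They ask for an algorithm-independent measure of difficulty comparable to VC dimension, for mechanisms without prior knowledge, and for matching lower bounds. Classification with a general VC class, the example that motivates their work, lies outside their method, since most such classes admit no no-regret algorithm.

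This paper addresses the following question:

> Given any hypothesis class and any distribution of private costs, correlated with the data in an unknown way, what budget is necessary and sufficient for learning?

### A fundamental theorem for budgets

Let $\nu$ be the error of the best hypothesis and $F$ the marginal distribution of the costs $c\in[0,1]$. Define
$$\Gamma_F(\nu)=\int_0^1\min\Big\{\nu,\ \sqrt{\nu\,F(c>s^2)}\Big\}\,ds. \tag{1}$$

**Main Result 1 (Informal).** *For every class of VC dimension $d$, there is a mechanism that knows nothing about data or costs, always spends at most $B$, and has expected excess risk $O(\Gamma_F(\nu)\sqrt{d/B}+\sqrt{\nu d/T})$ plus second-order terms. For every class with $d\ge2$, every $F$ and every $\nu\le1/2$, this is optimal up to universal constants, even among mechanisms that know $F$ and $\nu$.*

With unit costs, $\Gamma_F(\nu)=\nu$. A small excess risk $\epsilon$ then costs $\Theta(d\nu^2/\epsilon^2)$, whereas buying an ordinary sample costs $\Omega(d\nu/\epsilon^2)$. When $\nu=0$ the leading terms vanish, and a second combinatorial parameter enters.

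**Main Result 2 (Informal).** *With unit costs and no noise, error $\epsilon$ costs $O(1)$ for classes of finite Littlestone dimension and $\Theta(\log(1/\epsilon))$ for all other VC classes. The worst case over classes of VC dimension $d$ is $\Theta(d\log(1/\epsilon))$.*

We prove three further results.

- For every cost distribution on $[0,\infty)$, every $\nu\le1/2$ and every $\epsilon<1/16$, we determine the required budget up to a factor $\log^3(1/\epsilon)$ and a constant rescaling of $\epsilon$ (Theorem 6.5).
- For adversarial costs, we bound the risk in terms of the cost of the examples that the best hypothesis misclassifies (Theorem 5.3).
- We close the gap between the regret bounds of [1] (Corollary 6.3).

### Overview of Techniques

The mechanism has three stages. First, it uses boosting to buy a classifier $g$ with error $O(\nu)$.

Second, it finds a region $R$ of probability $O(\nu)$ outside of which no hypothesis is noticeably better than $g$. This is the main step. The mistakes of $g$ are rare and can be bought. But to judge a competitor we must also know how often it errs where $g$ is right, and such points are too numerous to buy. We therefore start by buying a tiny fraction of them. We then repeatedly shrink the region and double the fraction, so that spending stays level.

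Third, it learns inside $R$ by importance weighting. Since $R$ is small, only the most expensive $O(\nu)$ fraction of the population can affect the bill.

Section 3 gives the tools, Section 4 the first two stages, and Section 5 the pricing and the risk bounds. Section 6 gives two lower bounds. One charges all information, including that carried by refusals, to payments. The other uses Ramsey's theorem to hide rare examples from every menu. Deferred proofs appear in the appendix.

### Related Work

Roth and Schoenebeck [2] and Chen et al. [3] design optimal purchasing schemes for unbiased estimation when the cost distribution is known. Chen and Zheng [4] remove that assumption. These works concern moments and regression parameters. Our third stage uses their combination of random prices and importance weights, together with Neyman's allocation for stratified sampling [5].

The rate $d\nu^2/\epsilon^2$ is known in query models with *free unlabeled data and equal costs*. Balcan and Hanneke [6] obtain it up to logarithms with class-conditional queries, also by refining a constant-factor approximation. Hanneke [7] obtains it as the leading term for label queries, where classes such as intervals still need $\Omega(1/\epsilon)$ labels without noise [8]. Both algorithms use the unlabeled pool to see where hypotheses disagree. Our learner must pay for that information. The plan of isolating a region of mass $O(\nu)$ and learning separately inside it comes from [9] and [7]. Our construction of the region is different.

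**Other related work.** The noise-free upper bound is in essence Freund's boosting by filtering [10]. We use the capped weights and drifting margin of smooth boosting [11] to tolerate unknown noise. Głuch and Urbanke [12] prove an $O(d\log^9(1/\epsilon))$ bound in the weaker model of random counterexamples. Our screening lemma adapts the sleeping-experts update [13].

Our first lower bound refines the hard instances of [14]. The use of Ramsey's theorem on thresholds follows work on private learning [15]. A trichotomy governed by the same two dimensions is known for transductive online learning [16].

## 2 Classification with Purchased Data

Data points are pairs $z=(x,y)\in\mathcal Z=\mathcal X\times\{-1,1\}$. The class $\mathcal H$ has VC dimension $d\ge1$, and we make the usual measurability assumptions. Agents $(z_t,c_t)$ are drawn i.i.d. from an unknown joint distribution $P$, with $c_t\in[0,1]$ unless stated otherwise. As in [1], for $t=1,\dots,T$:

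1. The mechanism posts a menu $\pi_t:\mathcal Z\to\mathbb R$. A negative price means no offer.
2. If $\pi_t(z_t)\ge c_t$, it pays $\pi_t(z_t)$ and observes $(z_t,c_t)$. Otherwise it observes only a refusal.

It then outputs a classifier $\bar h$, which need not lie in $\mathcal H$. Write
$$\ell(h,z)=\mathbf 1[h(x)\ne y],\qquad \operatorname{err}_R(h)=P(x\in R,\ h(x)\ne y),\qquad \operatorname{err}=\operatorname{err}_{\mathcal X}.$$
For convenience we assume that some $h^*$ minimizes $\operatorname{err}$ over $\mathcal H$, and we put $\nu=\operatorname{err}(h^*)$. The *excess risk* is $\mathbb E\operatorname{err}(\bar h)-\operatorname{err}(h^*)$.

In the upper bounds we assume $T\ge2d$ and set $L=\lceil\log_2(T/d)\rceil$. Then $2^{-L}\le d/T$ and $\ln T\le dL$. The symbol $\lesssim$ hides universal constants.

**Agent-mechanism interaction.** Data are verifiable. An agent's payment does not depend on the cost she reports, so truthful reporting is optimal for her. Our mechanisms respect the budget on every run, while our lower bounds hold even if it is respected only in expectation.

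The upper bounds and their proofs allow $P$ to have total mass less than one. The missing mass represents agents who refuse every offer and are not counted in $\operatorname{err}$. We use this only for unbounded costs.

## 3 Tools for Learning from Filtered Data

### 3.1 Recap of VC Theory

We use two standard facts.

**Weighted uniform convergence** [17, Theorems 2.6.7 and 2.14.1]. If $(z_i,W_i)$ are i.i.d. with $W_i\ge0$, then
$$\mathbb E\sup_{h\in\mathcal H}\Big|\frac1n\sum_{i=1}^nW_i\ell(h,z_i)-\mathbb E\,W\ell(h,z)\Big|\lesssim\sqrt{\frac{d\,\mathbb EW^2}{n}}. \tag{2}$$

**Nets** (Sauer's lemma and the bound for consistent learners [18]). Draw $n\le T$ points from a distribution $D$. Form a *net* $\mathcal N\subseteq\mathcal H$ by keeping one hypothesis for each labeling of these points that $\mathcal H$ realizes. For each fixed $h\in\mathcal H$, with representative $h'\in\mathcal N$,
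$$\ln|\mathcal N|\le2dL,\qquad \mathbb E\,D(h\ne h')\lesssim\frac{dL}{n+1}. \tag{3}$$

### 3.2 Buying a Filtered Sample

Given $w:\mathcal Z\to[0,1]$, the procedure $\mathrm{Buy}(w,m,n)$ uses a fresh block of $n$ agents. For each agent it draws $U$ uniformly from $(0,1)$ and offers price 1 on $\{z:w(z)>U\}$. It stops making offers after $m$ purchases.

Let $\mu=\int w\,dP$. The number of purchases is $M=\min\{m,\mathrm{Bin}(n,\mu)\}$. Given $M$, the purchased points are i.i.d. from $wP/\mu$. Since $\mathbb E[\mu/(\mathrm{Bin}(n,\mu)+1)]\le1/n$,
$$\mathbb E\frac{\mu}{M+1}\le\frac\mu m+\frac1n. \tag{4}$$

### 3.3 Screening

The next lemma finds a set, not much larger than the error of $g$, that contains almost all the room for improving on $g$. It is essential that the loss is of order $1/M$ and not $1/\sqrt M$.

**Lemma 3.1.** *Given a classifier $g$ and $M\le T$ i.i.d. points from a distribution $D$ on $\mathcal Z$, one can construct a random set $A\subseteq\mathcal X$ such that, for some $\delta\lesssim dL/(M+1)$:*

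*(a) $\mathbb E\,D(x\in A,\ g(x)=y)\le4D(g(x)\ne y)+\delta$;*

*(b) for every $h\in\mathcal H$, $\ \mathbb E\int_{x\notin A}\big(\ell(g,z)-\ell(h,z)\big)\,dD\le\delta$.*

*Proof Idea:* Each hypothesis in a net is an expert who asks for $x$ to be included when it disagrees with $g$ at $x$. One more expert always asks for exclusion. Weight passes between the two sides and its total is conserved, so no expert can gain much. ∎

## 4 Locating the Noise with Purchased Data

Fix a large universal integer $C_1$, and then a sufficiently large universal constant $C_0\ge8C_1$. In this section we assume $B\ge C_0d$ and $T\ge C_0dL^3$. Each of the two stages uses a quarter of the agents and at most a quarter of the budget. Neither looks at costs.

### 4.1 A Constant-Factor Approximation

> **Mechanism 1.** Let $m=C_1d$, $a=\min\{L,\lfloor B/(8m)\rfloor\}$ and $n=\lfloor T/(8a)\rfloor$. For $i=0,\dots,2a-1$:
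>
> 1. Set $s_i(z)=a+i-4\sum_{j=1}^i\ell(h_j,z)$ and $w_i=\min\{1,e^{-s_i}\}$.
> 2. Let $h_{i+1}\in\mathcal H$ minimize the empirical error on $\mathrm{Buy}(w_i,m,n)$.
>
> Draw $i$ uniformly from $\{a,\dots,2a-1\}$. Output the majority vote $g$ of $h_1,\dots,h_i$.

**Lemma 4.1.** $\ \mathbb E\operatorname{err}(g)\lesssim\nu+e^{-B/(C_0d)}+dL/T$.

### 4.2 Shrinking the Region

> **Mechanism 2.** Let $R_0=\mathcal X$, $m=\lfloor B/(4L)\rfloor$, $n=\lfloor T/(4L)\rfloor$ and $\theta_i=2^{i-L}$. For $i=1,\dots,L$:
>
> 1. Set $w_i(z)=0$ if $x\notin R_{i-1}$. Otherwise set $w_i(z)=1$ if $g(x)\ne y$, and $w_i(z)=\theta_i$ if $g(x)=y$.
> 2. Apply Lemma 3.1 to $\mathrm{Buy}(w_i,m,n)$ to get $A_i$. Set $R_i=R_{i-1}\cap A_i$.
>
> Output $R=R_L$.

**Theorem 4.2.** *Let $B\ge C_0dL^3$, and fix $g$ with $\beta=\operatorname{err}(g)$. For every $h\in\mathcal H$,*
$$\mathbb E\,P(R)\lesssim\beta+\frac{dL^2}{T},\qquad \mathbb E\big[\operatorname{err}_{R^c}(g)-\operatorname{err}_{R^c}(h)\big]\lesssim dL^3\Big(\frac\beta B+\frac1T\Big).$$

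*Proof Idea:* Undersampling the points where $g$ is right can only make its competitors look better. So any part of the space that passes the screening can safely be left to $g$. By Lemma 3.1(a), what remains is small enough that we can afford to double the sampling rate. ∎

## 5 Results for Statistical Learning

### 5.1 Pricing Inside the Region

Divide the costs into bands $I_j=(2^{-j-1},2^{-j}]$ for $0\le j<L$, and $I_L=[0,2^{-L}]$.

> **Mechanism 3.** Let $m=\lfloor B/4\rfloor$, $n=\lfloor T/4\rfloor$ and $b=4dL$.
>
> 1. *Pilot.* Run $\mathrm{Buy}(\mathbf 1_R,m,n)$. Suppose it stops after $N$ agents with $K$ purchases, of which $K_j$ lie in band $j$. Set
> $$\hat r=\frac{2(K+b)}N,\quad \hat r_j=\frac{2(K_j+b)}N,\quad \hat G=\sum_{j=0}^L\sqrt{2^{-j}\hat r_j},\quad \lambda_j=\frac{B\sqrt{2^j\hat r_j}}{16\,n\hat r\hat G}.$$
> 2. *Purchase.* For each of $n$ fresh agents, draw $U$ uniformly from $(0,1)$. On $R$, offer the largest price $2^{-j}$ with $\lambda_j\ge U$, if there is one. If spending in this step exceeds $B/4-1$, abort and output any hypothesis.
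> 3. *Fit.* Let $q(c)$ be the probability that this random price is at least $c$. Output $\hat h\in\mathcal H$ minimizing $\sum_t\ell(h,z_t)/q(c_t)$ over the purchases of step 2.

**Lemma 5.1.** *Let $B,T\ge C_0dL^3$, and fix $R$ with $r=P(R)$. Mechanism 3 spends at most $B/2$, and*
$$\mathbb E\operatorname{err}_R(\hat h)-\operatorname{err}_R(h^*)\lesssim\Gamma_F(r)\sqrt{\frac dB}+\sqrt{\frac{rd}T}+dL\Big(\frac rB+\frac1T\Big).$$

### 5.2 Risk Guarantees

We collect the second-order terms as
$$\rho=e^{-B/(C_0d)}+dL^3\Big(\frac\nu B+\frac1T\Big).$$

**Theorem 5.2.** *There is a mechanism, depending only on $\mathcal H$, $B$ and $T$, that always spends at most $B$ and, for every $P$, satisfies*
$$\mathbb E\operatorname{err}(\bar h)-\nu\ \lesssim\ \Gamma_F(\nu)\sqrt{\frac dB}+\sqrt{\frac{\nu d}T}+\rho .$$

*Proof.* If $B<C_0d$ or $T<C_0dL^3$, then $\rho\gtrsim1$ and any output will do. Otherwise run Mechanism 1. If $B<C_0dL^3$, then $\nu\lesssim\rho$, so by Lemma 4.1 we may output $g$.

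In the remaining case, run Mechanisms 2 and 3 as well. Let $\bar h$ equal $\hat h$ on $R$ and $g$ elsewhere. Lemma 4.1 now gives $\mathbb E\beta\lesssim\nu+dL/T$. By Theorem 4.2, the excess risk outside $R$ is $O(\rho)$, and $\mathbb Er\lesssim\nu+dL^2/T$.

By (1), $\Gamma_F$ is concave and nondecreasing, with $0\le\Gamma_F(u)\le u$. In particular it is subadditive, so
$$\mathbb E\,\Gamma_F(r)\le\Gamma_F(\mathbb Er)\lesssim\Gamma_F(\nu)+dL^2/T.$$
Likewise $\mathbb E\sqrt{rd/T}\lesssim\sqrt{\nu d/T}+dL/T$. Averaging Lemma 5.1 over $R$ completes the proof. ∎

The quantity $\Gamma_F(\nu)$ accounts for the worst correlation between cost and data. At the price of a logarithm we can profit from favorable correlations, and we can also allow the worst-case costs of [1].

**Theorem 5.3.** *Let the $z_t$ be i.i.d., and let the costs $c_t\in[0,1]$ be arbitrary functions of the whole data sequence. Put*
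$$\gamma^*=\mathbb E\,\frac1T\sum_{t=1}^Tc_t\,\ell(h^*,z_t).$$
*There is a mechanism, depending only on $\mathcal H$, $B$ and $T$, that always spends at most $B$ and satisfies*
$$\mathbb E\operatorname{err}(\bar h)-\nu\ \lesssim\ L\sqrt{\frac{d\nu\gamma^*}B}+\sqrt{\frac{\nu dL}T}+\rho .$$

The parameter $\gamma^*$ does not depend on the algorithm. It also ignores the costs of all agents whom $h^*$ classifies correctly.

## 6 Lower Bounds and Budget Complexity

In this section $\nu$ is a parameter. Let $\mathcal P(F,\nu)$ be the set of distributions with cost marginal $F$ and best-in-class error at most $\nu$. Mechanisms may know $F$ and $\nu$, and $T$ is arbitrary.

### 6.1 Charging Information to Payments

Let $Q(u)=\min\{p\ge0:F(c>p)\le u\}$. This is the lowest price that all but a $u$ fraction of agents accept. If $U$ is uniform on $(0,1)$, then $Q(U)$ has distribution $F$.

**Lemma 6.1.** *Let $d\ge2$, $0<\nu\le1/2$ and $\kappa=(d-1)/(12B)$, and let $F$ be a distribution on $[0,\infty)$. Suppose $\delta:(0,\nu]\to[0,1/2]$ satisfies*
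$$\int_0^\nu\delta(u)^2\,\mathbf 1[Q(u)\le p]\,du\le\kappa\nu p\qquad\text{for all }p\ge0. \tag{5}$$
*Then every mechanism with expected budget $B$ has excess risk at least $\frac14\int_0^\nu\delta$ on some $P\in\mathcal P(F,\nu)$.*

*Proof Idea:* We give informative labels to the most expensive agents, and we place cheaper agents with random labels at the same points. An offer that attracts the former must also be paid to the latter. ∎

**Theorem 6.2.** *With $d,\nu,\kappa$ as above and any $F$ on $[0,1]$, every mechanism with expected budget $B$ has excess risk at least*
$$\tfrac18\big(\Gamma_F(\nu)\sqrt\kappa-\nu\kappa\big)$$
*on some $P\in\mathcal P(F,\nu)$.*

When $T\gtrsim d/\nu$, excess risk $\Omega(\sqrt{\nu d/T})$ is unavoidable even if all data are free [19, Chapter 14]. Together with Theorems 5.2 and 6.2, this proves Main Result 1.

The lemma also applies to the regret problem of [1]. There $\gamma^{\max}$ is the average gradient norm, and $\gamma$ is the average of the gradient norm times $\sqrt{c_t}$. Apart from a $\sqrt T$ term, their upper bound is $T\sqrt{\gamma\gamma^{\max}/B}$ and their lower bound is $T\gamma/\sqrt B$. The upper bound is the correct one.

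**Corollary 6.3.** *Let $0<2\gamma\le\gamma^{\max}\le1$ and $B\ge\gamma^{\max}/\gamma$. Every mechanism with expected budget $B$ has expected regret at least $\frac{T}{20}\sqrt{\gamma\gamma^{\max}/B}$ on some i.i.d. sequence of costs and linear losses whose two parameters have expectations $\gamma$ and $\gamma^{\max}$.*

### 6.2 A Lower Bound Without Noise

With many agents, refusals are informative. For example, a threshold under the uniform distribution can be learned with one purchase, by slowly widening an offer until someone accepts. The next theorem shows that no such method works for all distributions.

Say that $\mathcal H$ *contains $k$ threshold families* if for every $M$ there are points $x_{i,a}$, for $i\le k$ and $a\le M$, with the following property. For all $b_1,\dots,b_k\in\{0,\dots,M\}$, some $h\in\mathcal H$ labels $x_{i,a}$ positive exactly when $a\le b_i$.

Every class of infinite Littlestone dimension contains one threshold family, by a theorem of Shelah (see [15]). Halfspaces in $\mathbb R^{2k}$ contain $k$ families: take $x_{i,a}=ae_{2i-1}+e_{2i}$.

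**Theorem 6.4.** *Suppose $\mathcal H$ contains $k$ threshold families and all costs are 1. For every $T$, every mechanism with expected budget $B$ has expected error at least $2^{-8B/k-5}$ on some distribution with $\operatorname{err}(h^*)=0$.*

*Proof Idea:* We place blocks of geometrically decreasing mass on both sides of each threshold. Ramsey's theorem lets us choose them so that no menu distinguishes among the blocks closer to the threshold than all purchases so far. Each purchase then advances by $O(1)$ blocks on average. ∎

### 6.3 The Budget Needed for a Given Accuracy

Let $\mathcal B(\epsilon)$ be the infimum of the expected budgets with which some mechanism, for some $T$, has excess risk at most $\epsilon$ throughout $\mathcal P(F,\nu)$. Define
$$\Psi(\epsilon)=\frac{d\bar\nu}{\epsilon^2}\sup_{\epsilon\le u\le\bar\nu}uQ(u),\qquad\text{where }\bar\nu=\max\{\nu,\epsilon\}.$$

**Theorem 6.5.** *For every class with $2\le d<\infty$, every $F$ on $[0,\infty)$, every $\nu\in[0,1/2]$ and every $\epsilon<1/16$,*
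$$\Psi(16\epsilon)\ \lesssim\ \mathcal B(\epsilon)\ \lesssim\ \Psi(\epsilon/2)\log^3(1/\epsilon).$$

**Theorem 6.6.** *Let all costs be 1 and let $\nu=0$. As $\epsilon\to0$:*

1. *If $\mathcal H$ has finite Littlestone dimension, then $\mathcal B(\epsilon)$ is at most that dimension.*
2. *If $\mathcal H$ has finite VC dimension and infinite Littlestone dimension, then $\log(1/\epsilon)\lesssim\mathcal B(\epsilon)\lesssim d\log(1/\epsilon)$. The upper bound is tight for halfspaces.*
3. *If $\mathcal H$ has infinite VC dimension, then $\mathcal B(\epsilon)=\infty$.*

*Proof.* For part 1, run Littlestone's standard optimal algorithm [20], offering price 1 only for its mistakes and updating only on them. It makes at most $\mathrm{Ldim}(\mathcal H)$ mistakes. Hence its predictor at a uniformly random time has expected error at most $\mathrm{Ldim}(\mathcal H)/T$. Part 2 follows from Lemma 4.1 and Theorem 6.4. Part 3 follows by applying the lower bound of Theorem 6.5 to arbitrarily large shattered sets. ∎

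## 7 Examples

**Equal costs.** If every cost is $\mu$, then $\Gamma_F(\nu)=\nu\sqrt\mu$. After rescaling money, Theorems 5.2 and 6.5 give $\mathcal B(\epsilon)=\Theta(\mu d\nu^2/\epsilon^2)$ whenever $\nu\ge16\epsilon\log^3(1/\epsilon)$. Here $\gamma^*\le\mu\nu$, so Theorem 6.2 also shows that the first term of Theorem 5.3 is optimal up to the factor $L$.

**A reluctant minority.** Suppose an $\alpha$ fraction of agents has cost 1 and the rest have cost 0. Then $\Gamma_F(\nu)=\sqrt{\nu\min\{\nu,\alpha\}}$. To leading order, a minority of size $\nu$ makes learning as expensive as if everyone had cost 1.

**Heavy tails.** Let $Q(u)=u^{-\alpha}$ for a fixed $\alpha>0$, and let $\epsilon\le\nu$. Up to logarithms, the budget is $d\nu^{2-\alpha}/\epsilon^2$ for $\alpha\le1$ and $d\nu/\epsilon^{1+\alpha}$ for $\alpha\ge1$. The exponent of $\epsilon$ starts to change exactly where the mean cost becomes infinite.

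## 8 Discussion and Conclusion

To leading order, the budget for noisy classification depends on the class only through its VC dimension, and on the market only through the most expensive $\nu$ fraction of agents. Without noise, the Littlestone dimension decides whether greater accuracy costs anything more.

Two limitations remain. First, we do not know the optimal second-order term. With unit costs, this leaves a polylogarithmic gap when $\nu/\epsilon$ lies between a constant and $\log^3(1/\epsilon)$. Second, our mechanisms use empirical risk minimization and nets of size exponential in $d$, so they are not computationally efficient in general.

# Appendix

## A Tools and Locating the Noise

### Proof of Lemma 3.1

The case $M\le1$ is trivial. Otherwise build a net $\mathcal N$ from the first $\lfloor M/2\rfloor$ points, and call the remaining points $z_1,\dots,z_k$. Keep a weight $v_h$ for each $h\in\mathcal N$ and one further weight $v_0$, all initially 1. Before seeing $z_t$, set
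$$V_t(x)=\sum_{h\in\mathcal N:\,h(x)\ne g(x)}v_h,\qquad p_t(x)=\frac{V_t(x)}{V_t(x)+v_0}.$$

Write $p_t=p_t(x_t)$. Let $\alpha=1/2$ if $g$ errs on $z_t$, and $\alpha=-1/4$ otherwise. Multiply $v_0$ by $1-\alpha p_t$, and multiply each $v_h$ with $h(x_t)\ne g(x_t)$ by $1+\alpha(1-p_t)$. Since $(1-p_t)V_t(x_t)=p_tv_0$, the total weight is unchanged. All weights stay positive, so each has logarithm at most $\Lambda=\ln(|\mathcal N|+1)\lesssim dL$.

By concavity, $\ln(1+\alpha u)\ge u\ln(1+\alpha)$ for $u\in[0,1]$ and $\alpha>-1$. Apply this to $v_h$, using $\ln\frac32\ge\frac13$ and $\ln\frac34\ge-\frac13$:
$$\sum_t(1-p_t)\big(\ell(g,z_t)-\ell(h,z_t)\big)\le3\Lambda\qquad(h\in\mathcal N). \tag{6}$$
Apply it to $v_0$, using $\ln\frac54\ge\frac15$ and $\ln\frac12\ge-\frac45$:
$$\sum_tp_t\big(1-\ell(g,z_t)\big)\le4\sum_t\ell(g,z_t)+5\Lambda. \tag{7}$$

Output $A=\{x:p_t(x)>U\}$, with $t$ uniform in $\{1,\dots,k\}$ and $U$ uniform in $(0,1)$. Given the net, each function $p_t(\cdot)$ is independent of $z_t$. Taking expectations in (7) and dividing by $k$ gives (a). Doing the same in (6) gives (b) for the representative $h'$ of $h$. By (3), replacing $h'$ with $h$ adds $O(dL/(M+1))$. ∎

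### Proof of Lemma 4.1

Let $w(s)=\min\{1,e^{-s}\}$ and $\phi(s)=\int_s^\infty w$. For $u\ge0$ we have $w(s+u)\ge e^{-u}w(s)$ and $w(s-u)\le e^uw(s)$. Hence
$$\phi(s+1)\le\phi(s)-w(s)/2,\qquad \phi(s-3)\le\phi(s)+(e^3-1)w(s).$$
A score rises by 1 on a correct prediction and falls by 3 on a mistake. So, pointwise,
$$\phi(s_{i+1})\le\phi(s_i)-w_i/2+20\,w_i\,\ell(h_{i+1},\cdot). \tag{8}$$

Let $\mu_i=\int w_i\,dP$. Condition on the past and on the number $M$ of purchases in round $i$. Since $\int w_i\ell(h^*,\cdot)\,dP\le\nu$, inequality (2) and AM–GM give
$$\mathbb E\int w_i\ell(h_{i+1},\cdot)\,dP\le\nu+O\Big(\mu_i\sqrt{\tfrac d{M+1}}\Big)\le\nu+\frac{\mu_i}{160}+O\Big(\frac{d\mu_i}{M+1}\Big).$$
By (4), for large $C_1$ the average of this over $M$ is at most $\nu+\mu_i/80+O(d/n)$. Integrate (8) and sum over $i$. Since $\phi\ge0$ and $\phi(s_0)=e^{-a}$,
$$\frac14\sum_{i=0}^{2a-1}\mathbb E\mu_i\le e^{-a}+40a\big(\nu+O(d/n)\big).$$

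If $i\ge a$ and the majority of $h_1,\dots,h_i$ errs on $z$, then $s_i(z)\le a-i\le0$, so $w_i(z)=1$. This majority therefore has error at most $\mu_i$. It follows that $\mathbb E\operatorname{err}(g)\lesssim e^{-a}+\nu+d/n$. Finally, $e^{-a}\lesssim d/T+e^{-B/(C_0d)}$ and $d/n\lesssim dL/T$. ∎

### Proof of Theorem 4.2

Let $\mu_i=\int w_i\,dP$ and $b_i=\theta_iP(x\in R_i,\ g(x)=y)$. Then $b_0\le d/T$ and $\mu_i\le\beta+2b_{i-1}$.

Apply Lemma 3.1 to $D=w_iP/\mu_i$, multiply by $\mu_i$, and use (4). Rounds with $\mu_i=0$ contribute nothing. With $e_i=CdL(\mathbb E\mu_i/m+1/n)$ for a universal $C$, we get
$$\mathbb Eb_i\le4\beta+e_i,\qquad \mathbb E\int_{R_{i-1}\setminus R_i}w_i\,\big(\ell(g,\cdot)-\ell(h,\cdot)\big)\,dP\le e_i. \tag{9}$$

For large $C_0$ we have $CdL/m\le1/4$. The first inequality then gives
$$\mathbb Eb_i\le5\beta+\tfrac12\mathbb Eb_{i-1}+CdL/n.$$
By induction, $\mathbb Eb_i\lesssim\beta+dL^2/T$ for all $i$. Since $P(R)\le\beta+b_L$, this proves the first claim. It also gives $e_i\lesssim dL^2(\beta/B+1/T)$.

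On $R_{i-1}$, the weight $w_i$ is below 1 only where $g$ is right, and there $\ell(g,\cdot)-\ell(h,\cdot)\le0$. So the second inequality in (9) remains true with $w_i$ removed. The sets $R_{i-1}\setminus R_i$ partition $R^c$, and summing over the $L$ rounds proves the second claim. ∎

## B Pricing

### Proof of Lemma 5.1

Let $r_j=P(x\in R,\ c\in I_j)$ and $\tau=dL(r/B+1/T)$.

*The pilot.* A binomial variable with mean $u$ lies in $[u/2-b,\ 2u+b]$ except with probability $2e^{-b}$. Take a union bound over the $L+2$ counts and all prefixes of the block. Except with probability $1/T$,
$$r\le\hat r\le4r+4b/N,\qquad r_j\le\hat r_j\le4r_j+4b/N\quad\text{for all }j.$$
On this event, either $N=n$ or $m=K\le2Nr+b$. In the second case $1/N\le4r/m$, since $m\ge2b$. Thus $b/N\lesssim\tau$ in both cases. Condition on such a pilot.

*The budget.* Consider step 2 without the abort rule. The mean price offered on $R$ is at most $\sum_j2^{-j}\lambda_j=B/(16n\hat r)$. Spending is therefore bounded by a sum of independent $[0,1]$ variables with total mean at most $B/16$. By a Chernoff bound, it exceeds $B/4-1$ with probability at most $e^{1-B/8}\le1/T$. Failed pilots and aborts thus add at most $2/T$ to the risk, and we ignore them below. The abort rule ensures that step 2 never spends more than $B/4$.

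*The risk.* Let $W=1/q(c)$ if an agent sells, and $W=0$ otherwise. Then $\mathbb EW\ell(h,z)=\operatorname{err}_R(h)$. On $I_j$ we have $q\ge\min\{1,\lambda_j\}$, so
$$\mathbb EW^2\le\sum_jr_j(1+1/\lambda_j)\le r+16n\hat r\hat G^2/B.$$
By (2), the excess risk on $R$ is $O\big(\sqrt{rd/T}+\hat G\sqrt{\hat rd/B}\big)$.

Let $G=\sum_j\sqrt{2^{-j}r_j}$. By Cauchy–Schwarz, $G\le\sqrt{2r}$. We also have $\hat G\lesssim G+\sqrt\tau$, $\hat r\lesssim r+\tau$ and $rd/B\le\tau$. Therefore
$$\hat G\sqrt{\hat rd/B}\lesssim\big(G\sqrt r+\sqrt{r\tau}+\tau\big)\sqrt{d/B}\lesssim G\sqrt{rd/B}+\tau.$$

For $j<L$ and $s^2\in(2^{-j-2},2^{-j-1}]$, we have $r_j\le\min\{r,F(c>s^2)\}$. These values of $s$ form disjoint intervals of length $\Theta(2^{-j/2})$. Hence
$$G\sqrt r\lesssim\Gamma_F(r)+r2^{-L/2}\le\Gamma_F(r)+\sqrt{rd/T},$$
and the lemma follows. ∎

### Proof of Theorem 5.3

Proceed as in Theorem 5.2 through the pilot, using only the estimate $\hat r$, capped at 1. None of this depends on the costs. As before, except with probability $1/T$ we have $r\le\hat r\lesssim r+\tau$.

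Build a net $\mathcal N$ from the pilot's purchases. Let $h'$ represent $h^*$, and put $\Delta=P(x\in R,\ h'(x)\ne h^*(x))$. By (3) and (4), $\mathbb E[\Delta\mid R]\lesssim\tau$.

*Prices.* Set $\lambda=B/(32Ln\hat r)$, so that $\lambda\ge d/T$. In the last block, offer the price $\min\{1,\lambda/U\}$ on $R$, with the same abort rule. The mean price is at most $\lambda(1+L)\le B/(16n\hat r)$, so the budget argument above applies. Define $W_t$ as before. Now $1/q(c)\le1+c/\lambda$.

*Fitting.* Let $X_t(f)=W_t\ell(f,z_t)$ and $\eta_0=1/(2+2/\lambda)$. Choose $(\hat h,\hat\eta)$ to minimize
$$J(f,\eta)=\frac1{\eta n}\Big(4dL-\sum_t\ln\big(1-\eta X_t(f)\big)\Big)$$
over $f\in\mathcal N$ and $\eta\in\{\eta_0i/T:1\le i\le T\}$.

*Analysis.* Condition on the data and coins of the earlier blocks, with a successful pilot. Average first over the prices, with all data and costs fixed, and then over the data. This gives
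$$\mathbb E\prod_t\big(1-\eta X_t(f)\big)=\big(1-\eta\operatorname{err}_R(f)\big)^n\le e^{-\eta n\operatorname{err}_R(f)}.$$
By Markov's inequality and a union bound, $\operatorname{err}_R(f)\le J(f,\eta)$ for all pairs, except with probability $T|\mathcal N|e^{-4dL}\le1/T$.

We have $J\ge0$, and $-\ln(1-u)\le u+u^2$ on $[0,1/2]$. So for each $\eta$ in the grid,
$$\mathbb E\operatorname{err}_R(\hat h)\le\operatorname{err}_R(h')+\eta V+\frac{4dL}{\eta n}+\frac1T,\qquad V=\mathbb E\frac1n\sum_tX_t(h')^2.$$
Let $\gamma'$ be the conditional mean of $\frac1n\sum_tc_t\ell(h^*,z_t)$ over the last block. Then $V\le r+(\gamma'+\Delta)/\lambda$. Also $V\le1/\eta_0$, so the grid contains a value within a factor 2 of $\min\{\eta_0,\sqrt{4dL/(nV)}\}$.

Use this value, and write $\xi=dL^2\hat r/B$. The excess risk on $R$ is at most a constant times
$$\Delta+\sqrt{\frac{dLV}T}+\frac{dL}{\eta_0T}\ \lesssim\ \sqrt{\xi\gamma'}+\sqrt{\frac{dLr}T}+\xi+\Delta+\frac{dL}T.$$

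It remains to average over the earlier blocks. We have $\mathbb E\gamma'\lesssim\gamma^*\le\nu$ and $\mathbb Er\lesssim\nu+dL^2/T$. Since $B\ge dL^3$, we also have $\mathbb E\xi\lesssim dL^2\nu/B+dL/T$. Cauchy–Schwarz now gives the stated bound inside $R$, and Theorem 4.2 handles its complement. ∎

## C Lower Bounds and Budget Complexity

### Proof of Lemma 6.1

Let $k=d-1$, and let $x_0,\dots,x_k$ be shattered. For $\sigma\in\{-1,1\}^k$, define $P_\sigma$ by drawing $U$ uniformly from $(0,1)$ and setting $c=Q(U)$.

- If $U>2\nu$, the data point is $(x_0,1)$.
- Otherwise $x=x_i$ for a uniform $i\in\{1,\dots,k\}$, and $y=\sigma_i$ with probability $(1+\delta(U))/2$. Here we set $\delta=0$ on $(\nu,2\nu]$.

Then $P_\sigma\in\mathcal P(F,\nu)$. Each $i$ with $\bar h(x_i)\ne\sigma_i$ contributes $\frac1k\int\delta$ to the excess risk.

In a given round, let $p_i$ be the larger of the two prices posted at $x_i$. Enlarge the observation to include $(U,x)$ always, and to include $y$ whenever $x=x_i$ and $c\le p_i$. The real observation is a function of the enlarged one and the menu.

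Let $\sigma^i$ be $\sigma$ with coordinate $i$ flipped. For $\delta\le1/2$, the KL divergence between coins of bias $(1\pm\delta)/2$ is at most $3\delta^2$. So this round's conditional divergence between $\sigma$ and $\sigma^i$ is at most
$$\frac3k\int_0^\nu\delta(u)^2\,\mathbf 1[Q(u)\le p_i]\,du.$$

This is zero if $p_i<Q(\nu)$. Otherwise (5) bounds it by $3\kappa\nu p_i/k$. In that case every agent at $x_i$ with $U\in(\nu,2\nu]$ and the higher-priced label accepts, so the expected payment at $x_i$ is at least $\nu p_i/(2k)$. In both cases the divergence is at most $6\kappa$ times the expected payment at $x_i$.

By the chain rule, the divergences between full transcripts, including the random seed, sum over $i$ to at most $6\kappa B=k/2$. By Pinsker's and Jensen's inequalities, the average over $i$ of the total variation distances is at most $1/2$. For uniform $\sigma$ and $i$, it follows that $\bar h(x_i)\ne\sigma_i$ with probability at least $1/4$. ∎

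### Proof of Theorem 6.2

Let $c_0=0$, and for $l\ge1$ let $c_l=Q(\nu2^{1-l})$. This sequence is nondecreasing. Put $a_l=\sqrt{\kappa2^l(c_l-c_{l-1})}$, and set $\delta=\min\{1/2,a_l\}$ on $(\nu2^{-l},\nu2^{1-l}]$. On this interval $Q\ge c_l$. So the left side of (5) is at most
$$\kappa\nu\sum_{l\ge1:\,c_l\le p}(c_l-c_{l-1})\le\kappa\nu p.$$

Let $S=\sum_{l\ge1}2^{-l/2}(\sqrt{c_l}-\sqrt{c_{l-1}})$. Using $\min\{1/2,a\}\ge a-a^2/2$, $\sqrt{c_l-c_{l-1}}\ge\sqrt{c_l}-\sqrt{c_{l-1}}$ and $c_l\le1$, we get
$$\int_0^\nu\delta\ge\nu\sqrt\kappa\,S-\nu\kappa/2.$$

If $s^2\ge c_{l-1}$, then $\min\{\nu,F(c>s^2)\}\le\nu2^{2-l}$. If $s^2\ge\sup_lc_l$, then $F(c>s^2)=0$. Hence $\Gamma_F(\nu)\le2\nu S$, and Lemma 6.1 gives the result. ∎

### Proof of Corollary 6.3

Use the construction of Lemma 6.1 with $k=1$ and $\nu=\gamma^{\max}/2$. Let the cost be 1 with probability $\gamma$ and 0 otherwise. Set $\delta=\sqrt{\nu/(12B\gamma)}\le1/2$ on $(0,\gamma)$ and $\delta=0$ elsewhere. Then (5) holds.

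Interpret $h\in[0,1]$ as the probability of predicting 1 at $x_1$. The loss is $1-h$ or $h$ at $x_1$, and it is 0 at $x_0$. The gradient norm is thus the indicator of $x_1$, so the two parameters have the stated expectations. Predicting with a uniformly random iterate has excess risk at most the expected regret divided by $T$. By Lemma 6.1, the expected regret is therefore at least $\frac T4\sqrt{\gamma\gamma^{\max}/(24B)}$. ∎

### Proof of Theorem 6.4

Fix $T$ and the mechanism, and let $\omega$ be its random seed. Let $K=\lceil8B/k\rceil+1$, and let $N$ be a large integer. Below, $o(1)$ refers to $N\to\infty$ with $T,k,K$ fixed.

*Step 1: a homogeneous set.* Take points $x_{i,a}$ with $a\le M$, and call $a$ the *position* of $x_{i,a}$. A *history* $\tau$ is a sequence of at most $T$ entries, each a refusal or a labeled point.

For $y=\pm1$, let $f_{\tau,i,y}(a)$ indicate that the menu posted after $\tau$ prices $(x_{i,a},y)$ at 1 or more. Let $f_{\tau,i,0}(a)$ indicate that the output after $\tau$ labels $x_{i,a}$ positive. These indicators are functions of $\omega$, and we set them to zero where undefined.

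Color each $(T+2)$-subset of $\{1,\dots,M\}$ by the list of integers
$$\big\lfloor N\,\mathbb E_\omega f_{\tau,i,y}(a)f_{\tau,i,y}(b)\big\rfloor.$$
The list runs over all $(\tau,i,y,a,b)$ with positions in the subset, each position being named by its rank. The number of colors does not depend on $M$. For large $M$, Ramsey's theorem gives a monochromatic set of size $2kKN+T+2$. Reserve its $T+2$ largest elements for padding smaller subsets. Among the other elements, any order-preserving change of positions alters the expectation above by at most $1/N$.

*Step 2: the distribution.* Cut those elements into $k$ consecutive ranges. Cut range $i$ into blocks of size $N$, ordered as
$$I^+_{i,1}<\dots<I^+_{i,K}<I^-_{i,K}<\dots<I^-_{i,1}.$$
Draw $i$ and $y$ uniformly. Draw a level $l\in\{1,\dots,K\}$ with probability $\alpha_l\propto2^{-l}$, and draw $a$ uniformly from $I^y_{i,l}$. The data point is $(x_{i,a},y)$. Some hypothesis has zero error on this distribution.

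For a history drawn from its support, let $D_i$ be the largest level purchased in family $i$, or 0 if there is none. Call a block of family $i$ *deep* if its level exceeds $D_i$. No position in the history lies in or between the deep blocks of a family.

Fix $\tau$ and two deep blocks $I,I'$ of family $i$. Write $f=f_{\tau,i,y}$, and let $\bar f(I)$ be its average over $I$. By Step 1, the numbers $\mathbb E_\omega f(a)f(b)$ for distinct $a,b\in I\cup I'$ are within $1/N$ of each other. Expanding the square gives
$$\mathbb E_\omega\big(\bar f(I)-\bar f(I')\big)^2\le4/N.$$

Given $\omega$, the probability of observing $\tau$ is at most the product of the probabilities of its labeled points. These products do not depend on $\omega$, and over histories of length $t$ they sum to $2^t$. So for the actual history at any fixed time,
$$\mathbb E\Big[\big|\bar f(I)-\bar f(I')\big|\,\mathbf 1[I,I'\text{ deep}]\Big]\le2^{T+1}/\sqrt N=o(1). \tag{10}$$

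*Step 3: progress per purchase.* Given $\omega$ and a history with $D_i<K$, the expected increase of $D_i$ in the next round is
$$\frac1{2k}\sum_{y=\pm1}\ \sum_{l>D_i}(l-D_i)\,\alpha_l\,\bar f_{\tau,i,y}(I^y_{i,l}).$$
By (10), replacing each $I^y_{i,l}$ with $I^y_{i,D_i+1}$ changes the expectation by $o(1)$. Also $\sum_{l>D_i}(l-D_i)\alpha_l\le4\alpha_{D_i+1}$. After the replacement, the expression is thus at most four times the probability of a purchase from family $i$.

Each purchase costs at least 1. Summing over rounds and families, the final depths satisfy $\sum_i\mathbb ED_i\le4B+o(1)$. For large $N$, the average over $i$ of $\Pr[D_i<K]$ is therefore at least $1/2$.

*Step 4: the error.* The two blocks at level $K$ of family $i$ contribute
$$\frac{\alpha_K}{2k}\Big(1-\bar f_{\tau,i,0}(I^+_{i,K})+\bar f_{\tau,i,0}(I^-_{i,K})\Big)$$
to the error of the output. Both are deep when $D_i<K$. By (10), the expected error is at least $\alpha_K/4-o(1)$. For large $N$ this is at least $2^{-K-3}\ge2^{-8B/k-5}$. ∎

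### Proof of Theorem 6.5

*Upper bound.* We obtain excess risk $2\epsilon$ with budget $O(\Psi(\epsilon)\log^3(1/\epsilon))$. Never offer more than $Q(\epsilon)$, and treat agents with higher costs as missing mass. This adds at most $\epsilon$ to the excess risk. If $Q(\epsilon)=0$, the remaining data are free and empirical risk minimization suffices.

Otherwise rescale money so that $Q(\epsilon)=1$. Let $A=\sup_{\epsilon\le u\le\bar\nu}uQ(u)$, so that $\epsilon\le A\le\bar\nu$. For $0<s<1$ we have $F(c>s^2)>\epsilon$. Every $u\in[\epsilon,\bar\nu]$ with $u<F(c>s^2)$ has $Q(u)>s^2$, and hence $u\le A/s^2$. Thus $\min\{\bar\nu,F(c>s^2)\}\le A/s^2$. For the truncated population it follows that
$$\Gamma\le\sqrt{\bar\nu}\int_0^1\min\big\{\sqrt{\bar\nu},\sqrt A/s\big\}\,ds\lesssim\sqrt{\bar\nu A}\,\log(1/\epsilon).$$

Apply Theorem 5.2 with $T$ a large multiple of $d/\epsilon^2$, and then $B$ a large multiple of $\Psi(\epsilon)\log^3(1/\epsilon)$. Then $L\lesssim\log(1/\epsilon)$. Since $\Psi(\epsilon)=d\bar\nu A/\epsilon^2\ge d\bar\nu/\epsilon\ge d$, the resulting bound is at most $\epsilon$.

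*Lower bound.* Let $\epsilon'=16\epsilon$ and $k=d-1$. First suppose $\nu\ge\epsilon'$. For $u\in[\epsilon',\nu]$, set $\delta=\epsilon'/(2u)$ on $(0,u]$ and $\delta=0$ elsewhere. Condition (5) holds whenever $B\le k\nu uQ(u)/(3\epsilon'^2)$. Lemma 6.1 then gives excess risk at least $\epsilon'/8>\epsilon$. Taking the supremum over $u$ proves the bound in this case.

Now suppose $\nu<\epsilon'$, so that $\Psi(\epsilon')=dQ(\epsilon')$. Let $c=Q(U)$. Give agents with $U\le\epsilon'$ the data point $(x_i,\sigma_i)$ for a uniform $i\in\{1,\dots,k\}$, and give all others $(x_0,1)$.

Couple the runs under $\sigma$ and $\sigma^i$. They coincide until one of them buys a point at $x_i$, which costs at least $Q(\epsilon')$. Averaged over $\sigma$ and $i$, the probability that they ever differ is thus at most $2B/(kQ(\epsilon'))$. If $B\le kQ(\epsilon')/4$, this is at most $1/2$. The expected error is then at least $\epsilon'/4>\epsilon$ for some $\sigma$. ∎
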